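# Perfect matchings and exact transport costs for Følner sets in topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Thom characterised amenability of a topological group by the existence of finite sets that can be almost matched with their translates. We show that, for finite uniform coverings, the matchings can always be made perfect. We then compute the asymptotic cost of an optimal perfect matching between a Følner set and its translate, for every Følner net and every continuous cost function, with no growth condition. In particular, Rosendal's theorem on the Wasserstein distance $\mathsf W_1$ extends to $\mathsf W_p$ for all $p<\infty$. Finally, we determine the matching constant of every Hausdorff topological group with respect to $k$-element coverings.

## 1. Introduction

Throughout, $G$ is a Hausdorff topological group, and "neighbourhood" means neighbourhood of the identity $e$. The group $G$ is *amenable* if the bounded right-uniformly continuous functions on $G$ admit a left-invariant mean. We write $\operatorname{Hom}(G,\mathbb R)$ for the continuous homomorphisms $G\to\mathbb R$, and $[n]=\{1,\dots,n\}$.

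A covering $\mathcal U$ of $G$ is *uniform* if, for some neighbourhood $V$, every set $Vx$ lies in a member of $\mathcal U$. For finite $A,B\subseteq G$, let $\mu(A,B,\mathcal U)$ be the largest size of a set $D\subseteq A$ admitting an injection $\varphi\colon D\to B$ such that $x$ and $\varphi(x)$ always lie in a common member of $\mathcal U$. Define $\mu(A,B,V)$ in the same way, using the condition $\varphi(x)\in Vx$. We call $\varphi(x)x^{-1}$ the *displacement* of $\varphi$ at $x$.

### Previously known results

1. **Schneider–Thom [ST1, Theorem 6.1].** $G$ is amenable if and only if, for every $\theta<1$, finite $E\subseteq G$ and finite uniform covering $\mathcal U$, there is a finite non-empty $F\subseteq G$ with
$$\mu(F,gF,\mathcal U)\ge\theta|F|\qquad(g\in E).\tag{1}$$
They obtain $\theta=1$ for compactly approximable groups, extremely amenable groups, and unitary groups of injective von Neumann algebras [ST1, §8]. For two-colourings of discrete groups, Moore [Mo, Theorem 1.3] had proved an exact statement with probability measures in place of sets.

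2. **Schneider–Thom [ST1, Corollary 6.5].** Condition (1) for one $\theta>1/2$ and coverings with at most three members implies amenability. For two-element coverings they need a symmetric condition, comparing $gF$ with $hF$. They leave open whether this can be avoided.

3. **Schneider–Thom [ST2, Theorem 4.5].** $G$ is amenable if and only if, for every $\theta<1$, finite $E$ and neighbourhood $V$, some finite non-empty $F$ satisfies $\mu(F,gF,V)\ge\theta|F|$ for all $g\in E$.

4. **Rosendal [Ro, Theorem 1.1]**, with left and right interchanged. Let $G$ be amenable and let $d$ be a continuous right-invariant pseudometric. Suppose that $d$ is bounded or that $\operatorname{Hom}(G,\mathbb R)=0$. Then, for finite $E$ and $\varepsilon>0$, there is a finitely supported probability measure $\beta$ with $\mathsf W_1(g\beta,h\beta)<\varepsilon$ for all $g,h\in E$.

For finite non-empty $E,F\subseteq G$ and a neighbourhood $V$, put
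$$\partial(F;E,V)=\max_{a\in E}\bigl(|F|-\mu(aF,F,V)\bigr).$$
Thus for each $a\in E$ there is a permutation $\pi_a$ of $F$ such that
$$\pi_a(x)\in Vax\quad\text{for all but at most }\partial(F;E,V)\text{ points }x\in F.\tag{2}$$
A *Følner net* is a net $(F_i)$ of finite non-empty sets with $\partial(F_i;E,V)/|F_i|\to0$ for all $E$ and $V$. By result 3, $G$ is amenable if and only if it has a Følner net.

### New results

Call a finite set $F$ *$(E,\mathcal U)$-perfect* if $\mu(F,gF,\mathcal U)=|F|$ for all $g\in E$.

**Theorem A (perfect matchings).** *Let $E\subseteq G$ have $n\ge1$ elements and let $\mathcal U$ be a uniform covering with $k\ge2$ members. Let $V$ be any symmetric neighbourhood such that every $Vx$ lies in a member of $\mathcal U$. Put $r=n(k-1)$ and $N=(2r+1)^r$. Given a finite non-empty $F\subseteq G$, put $\Delta=nN\,\partial(F;E,V)$. Then there is $F'\subseteq F$ with $|F\setminus F'|\le\Delta$ such that:*

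*(a) $F'$ is a disjoint union of $(E,\mathcal U)$-perfect sets of size at most $N$.*

*(b) For each $g\in E$ there is a bijection $\varphi\colon F'\to gF'$ such that $x$ and $\varphi(x)$ lie in a common member of $\mathcal U$ for every $x$, and $\varphi(x)\in Vx$ for all but at most $\Delta$ points $x$.*

*Consequently, $G$ is amenable if and only if (1) can always be satisfied with $\theta=1$.*

So every amenable group has the perfect matching property for finite uniform coverings. The perfect set can be chosen of size bounded in terms of $|E|$ and $|\mathcal U|$ alone. It can also be obtained from any Følner net by deleting a vanishing proportion of points.

Result 3 gives no control over the unmatched points. The next theorem says exactly when they can all be matched at bounded distance.

**Theorem B (bounded displacement).** *Suppose that $\chi(g)=0$ for all $\chi\in\operatorname{Hom}(G,\mathbb R)$. Then for every neighbourhood $V$ there are finite sets $K,S\subseteq G$, a neighbourhood $W$ and a constant $C$ with the following property. Every finite non-empty $F\subseteq G$ admits a bijection $\varphi\colon F\to gF$ such that*

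- *$\varphi(x)\in VKx$ for all $x\in F$;*
- *$\varphi(x)\in Vx$ for all but at most $C\,\partial(F;S,W)$ points $x\in F$.*

*If $G$ is amenable, the hypothesis on $g$ is also necessary.*

The essential point is that $K$ does not depend on $F$. For a function $c\colon G\to\mathbb R$, define the optimal matching cost
$$T_c(F,g)=\min_{\varphi\colon F\to gF\text{ bijective}}\ \frac1{|F|}\sum_{x\in F}c\bigl(\varphi(x)x^{-1}\bigr)$$
and the *convex envelope*
$$c^\flat(g)=\sup\{\chi(g)+b:\ \chi\in\operatorname{Hom}(G,\mathbb R),\ b\in\mathbb R,\ \chi+b\le c\text{ on }G\},$$
where $\sup\emptyset=-\infty$.

**Theorem C (exact cost).** *Let $G$ be amenable. For every Følner net $(F_i)$, every continuous $c\colon G\to\mathbb R$ and every $g\in G$,*
$$\lim_i T_c(F_i,g)=\inf_F T_c(F,g)=c^\flat(g).$$
*The infimum is over all finite non-empty $F\subseteq G$. In particular, if $\operatorname{Hom}(G,\mathbb R)=0$, the limit is $\inf c$.*

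Given a pseudometric $d$, let $\mathsf W_p(A,B)$ be the $p$-Wasserstein distance between the uniform measures on finite sets $A$ and $B$.

**Corollary D.** *Let $(F_i)$ be any Følner net in $G$, and let $d$ be any continuous right-invariant pseudometric.*

*(a) If $d$ is bounded or $\operatorname{Hom}(G,\mathbb R)=0$, then $\mathsf W_p(gF_i,hF_i)\to0$ for every $p\in[1,\infty)$, uniformly for $g,h$ in compact sets.*

*(b) Without either assumption,*
$$\lim_i\mathsf W_1(F_i,gF_i)=\sup\{\chi(g):\chi\in\operatorname{Hom}(G,\mathbb R),\ |\chi|\le d(\cdot,e)\}.$$

Part (a) strengthens Rosendal's theorem in three ways. It covers all finite $p$, it gives uniform measures on sets even for discrete groups, and it applies to every Follner net. It fails for $p=\infty$ (see §6).

For $k\ge2$, define the *matching constant*
$$m_k(G)=\inf_{E,\ |\mathcal U|\le k}\ \sup_F\ \min_{g\in E}\frac{\mu(F,gF,\mathcal U)}{|F|},$$
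where $E,F$ are finite and non-empty and $\mathcal U$ is a uniform covering. Let $Q$ be the quotient of $G$ by the intersection of its open subgroups. Give $Q$ the Hausdorff group topology in which the images of the open subgroups of $G$ form a neighbourhood base. The map $G\to Q$ is continuous, so $Q$ is amenable if $G$ is.

**Theorem E (sharp constants).** *For every $k\ge2$,*
$$m_k(G)=\begin{cases}1&\text{if $G$ is amenable},\\ 1/(k-1)&\text{if $G$ is not amenable and $Q$ is amenable},\\ 1/k&\text{if $Q$ is not amenable}.\end{cases}$$

For example, $\mathrm{SL}_2(\mathbb R)$ is connected and non-amenable, so it has $m_2=1$ and $m_3=1/2$. This settles the question in result 2: condition (1) for two-element coverings does not imply amenability. It also shows that the threshold $1/2$ for three-element coverings is optimal.

## 2. Proof of Theorem A

We use the Steinitz lemma in the form proved by Grinberg and Sevast'yanov [GS]:

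> In an $r$-dimensional normed space, finitely many vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $r$.

Its use for bounding minimal zero-sum families is standard in integer programming; see for instance [EHK].

Write $\mathcal U=\{U_1,\dots,U_k\}$ and choose $\kappa\colon G\to[k]$ with $Vy\subseteq U_{\kappa(y)}$ for all $y$. Take permutations $\pi_g$ $(g\in E)$ as in (2), and put
$$B=\{x\in F:\pi_g(x)\notin Vgx\text{ for some }g\in E\}.$$
Then $|B|\le n\,\partial(F;E,V)$. Since $V$ is symmetric,
$$gx\in V\pi_g(x)\subseteq U_{\kappa(\pi_g(x))}\qquad(x\in F\setminus B,\ g\in E).\tag{3}$$

For $x\in F$, define $v(x)\in\{-1,0,1\}^{E\times[k-1]}\subseteq\mathbb Z^r$ by
$$v(x)_{g,j}=\mathbf 1[\kappa(\pi_g(x))=j]-\mathbf 1[\kappa(x)=j].$$
Call $P\subseteq F$ *balanced* if $\sum_{x\in P}v(x)=0$. The set $F$ is balanced because each $\pi_g$ is a permutation. Hence $F$ can be partitioned into minimal non-empty balanced sets, which we call blocks.

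Order a block of size $m$ by the Steinitz lemma, using the supremum norm. The partial sums of lengths $0,\dots,m-1$ lie in $\{-r,\dots,r\}^r$. They are distinct, since two equal ones would give a proper non-empty balanced subset. Therefore $m\le N$.

Let $F'$ be the union of the blocks disjoint from $B$. Then $|F\setminus F'|\le N|B|\le\Delta$.

Let $P\subseteq F\setminus B$ be balanced and let $g\in E$. The sets
$$\{x\in P:\kappa(\pi_g(x))=j\}\quad\text{and}\quad\{y\in P:\kappa(y)=j\}$$
have equal size for $j<k$, and hence also for $j=k$. Working with one $j$ at a time, extend the restriction of $\pi_g$ to $P\cap\pi_g^{-1}(P)$ to a permutation $\sigma$ of $P$ satisfying $\kappa(\sigma(x))=\kappa(\pi_g(x))$.

Define a bijection $\varphi\colon P\to gP$ by $\varphi(\sigma(x))=gx$. By (3), both $\sigma(x)$ and $gx$ lie in $U_{\kappa(\sigma(x))}$. So $P$ is perfect, and taking $P$ to be a block proves (a).

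Now take $P=F'$. Then $\sigma(x)=\pi_g(x)$ for all but at most $|F\setminus F'|$ points $x$. Whenever this equality holds, (3) gives $\varphi(\sigma(x))\in V\sigma(x)$. This proves (b).

If $G$ is amenable, we can choose $F$ with $\Delta<|F|$, and then $F'$ is non-empty and perfect. The converse follows from result 1. ∎

## 3. Matchings with prescribed displacements

Amenability is not used in this section. Let $G'$ denote the abstract commutator subgroup of $G$.

The plan is to work on several copies of $F$ and to factor the desired motion into involutions. An involution can be cut off at the boundary of $F$ and still remain a bijection. The factorisation uses the identities behind Whitehead's lemma in algebraic $K$-theory [Mi, §3].

**Lemma 1.** *Let $n\ge3$ and let $t_1,\dots,t_n\in G$ satisfy $t_1\cdots t_n\in G'$. There are a finite set $S\subseteq G$ and an integer $L\ge1$, with all $t_j\in S^L$, such that the following holds. For every neighbourhood $V$ there is a neighbourhood $W$ such that, for every finite non-empty $F\subseteq G$, there is a permutation $\Pi$ of $F\times[n]$ whose first coordinate $y(x,j)$ satisfies:*

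*(i) $y(x,j)\in VS^Lx$ for all $(x,j)$;*

*(ii) $y(x,j)\in Vt_jx$ for all but at most $2L\,\partial(F;S,W)$ pairs $(x,j)$.*

*Proof.* **Factorisation.** Call $G\times\{j\}$ the $j$th layer of $G\times[n]$. For $a\in G$ and $j\ne l$, let $\tau_{jl}(a)$ be the involution
$$(x,j)\mapsto(ax,l),\qquad(x,l)\mapsto(a^{-1}x,j),$$
which fixes the other layers pointwise. For $u\in G^n$, put $D(u)(x,j)=(u_jx,j)$. Let $H$ be the subgroup of $G^n$ consisting of those $u$ for which $D(u)$ is a product of such involutions.

Let $u_{jl}(a)\in G^n$ have $a$ in position $j$, $a^{-1}$ in position $l$, and $e$ elsewhere. Since $D(u_{jl}(a))=\tau_{jl}(e)\circ\tau_{jl}(a)$, we have $u_{jl}(a)\in H$. Moreover,
$$[u_{12}(a),u_{13}(b)]=([a,b],e,\dots,e),$$
so $H$ contains $G'\times\{e\}^{n-1}$. Finally, for $t=(t_1,\dots,t_n)$,
$$t\cdot u_{12}(t_2)\cdots u_{1n}(t_n)=(t_1\cdots t_n,e,\dots,e)\in H.$$
Hence $t\in H$. Write
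$$D(t)=\tau_L\circ\dots\circ\tau_1,\qquad\tau_m=\tau_{j_ml_m}(a_m),\qquad L\ge1,$$
and put $S=\{e,a_1^{\pm1},\dots,a_L^{\pm1}\}$.

The map $\tau_m$ multiplies the first coordinate on the left by an element of $S$ that depends only on the current layer. We call this element the *multiplier*. Along the trajectory of a point starting in layer $j$, the successive multipliers $b_1,\dots,b_L$ satisfy $b_L\cdots b_1=t_j$. In particular, $t_j\in S^L$.

**Cutting off.** Given $V$, use continuity of multiplication and finiteness of $S$ to choose a symmetric neighbourhood $W$ with
$$(Wb_LW)\cdots(Wb_1W)\subseteq Vb_L\cdots b_1\qquad\text{for all }b_1,\dots,b_L\in S.\tag{4}$$

Fix $F$ and write $\partial=\partial(F;S,W)$. For each $m$, (2) provides a set $F_m\subseteq F$ with $|F\setminus F_m|\le\partial$ and an injection $\psi_m\colon F_m\to F$ with $\psi_m(x)\in Wa_mx$. Let $\tilde\tau_m$ be the involution of $F\times[n]$ that interchanges
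$$(x,j_m)\longleftrightarrow(\psi_m(x),l_m)\qquad(x\in F_m)$$
and fixes all other points.

Call a point *$m$-exceptional* if it lies in layer $j_m$ or $l_m$ and is fixed by $\tilde\tau_m$. There are at most $2\partial$ such points. At any other point, $\tilde\tau_m$ changes the layer exactly as $\tau_m$ does. It also multiplies the first coordinate on the left by an element of $WbW$, where $b$ is the multiplier of $\tau_m$ on that layer. Indeed, this element lies in $Wa_m$ on layer $j_m$, lies in $a_m^{-1}W$ on layer $l_m$, and equals $e$ on the other layers.

Put $\Pi=\tilde\tau_L\circ\dots\circ\tilde\tau_1$. Every step, exceptional or not, multiplies by an element of $WSW$. So (4) gives (i).

All partial compositions are bijections. Hence at most $2L\partial$ starting points are, for some $m$, at an $m$-exceptional point just before step $m$. Every other starting point $(x,j)$ passes through the same sequence of layers as it does under $\tau_1,\dots,\tau_L$. For such a point, (4) gives $y(x,j)\in Vt_jx$. ∎

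Let $\mathsf A=(G/G')\otimes_{\mathbb Z}\mathbb Q$, written additively, and let $\bar s\in\mathsf A$ be the image of $s\in G$. The *barycentre* of a tuple $(s_1,\dots,s_n)$ in $G$ is $\frac1n\sum_j\bar s_j$.

**Proposition 2.** *Suppose that $(s_1,\dots,s_n)$ has barycentre $\bar g$. There are finite sets $S,K\subseteq G$, with all $s_j\in K$, and a constant $C$, such that for every neighbourhood $V$ there is a neighbourhood $W$ with the following property.*

*Let $F$ be finite and non-empty, and let $c\colon G\to\mathbb R$ be any function with $|c|\le M$ on $VK$. Then some bijection $\varphi\colon F\to gF$ has all its displacements in $VK$ and satisfies*
$$\sum_{x\in F}c\bigl(\varphi(x)x^{-1}\bigr)\le\frac{|F|}{n}\sum_{j=1}^n\sup_{Vs_j}c+CM\,\partial(F;S,W).\tag{5}$$

*Proof.* Put $t_j=g^{-1}s_j$. Then $\sum_j\bar t_j=0$, so $t_1\cdots t_n$ has finite order in $G/G'$. Repeating the tuple several times does not change (5). We may therefore assume that $n\ge3$ and $t_1\cdots t_n\in G'$.

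Take $S$ and $L$ from Lemma 1, and put $K=gS^L$ and $C=4L$. Given $V$, apply the lemma to $g^{-1}Vg$ to obtain $W$ and, for each $F$, a permutation $\Pi$.

Form a bipartite multigraph between $F$ and $gF$, with one edge from $x$ to $g\,y(x,j)$ for each $(x,j)\in F\times[n]$. It is $n$-regular because $\Pi$ is a permutation. Every edge has displacement in $VK$. With at most $2L\,\partial(F;S,W)$ exceptions, the edge indexed by $(x,j)$ has displacement in $Vs_j$. An exceptional edge has cost at most $\sup_{Vs_j}c+2M$. Thus the total cost of all edges is at most
$$|F|\sum_j\sup_{Vs_j}c+4LM\,\partial(F;S,W).$$

By Kőnig's theorem, the edges of an $n$-regular bipartite multigraph can be partitioned into $n$ perfect matchings. The cheapest of these satisfies (5). ∎

## 4. Proofs of Theorems B and C and Corollary D

We use three elementary facts.

First, a homomorphism $\chi\colon G\to\mathbb R$ that is bounded above on a neighbourhood is continuous. Indeed, $|\chi|\le M$ on some symmetric neighbourhood $V$, and then $|\chi|\le M/m$ on any $W$ with $W^m\subseteq V$.

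Second, the Hahn–Banach theorem holds, with its usual proof, for real-valued $\mathbb Q$-linear functionals on a $\mathbb Q$-vector space. The dominating function is required to be real-valued, subadditive and homogeneous under positive rationals.

Third, every homomorphism $\chi\colon G\to\mathbb R$ and every bijection $\varphi\colon F\to gF$ satisfy
$$\frac1{|F|}\sum_{x\in F}\chi\bigl(\varphi(x)x^{-1}\bigr)=\frac1{|F|}\sum_{x\in F}\bigl(\chi(gx)-\chi(x)\bigr)=\chi(g).\tag{6}$$

### Proof of Theorem B

Choose a symmetric neighbourhood $V_0$ with $V_0^2\subseteq V$. We claim that $\bar g$ is the barycentre of a tuple in $V_0$.

Let $\mathsf A_0$ be the rational span of $\{\bar s:s\in V_0\}$. If $\bar g\notin\mathsf A_0$, there is a $\mathbb Q$-linear $\ell\colon\mathsf A\to\mathbb R$ that vanishes on $\mathsf A_0$ and has $\ell(\bar g)=1$. Then $s\mapsto\ell(\bar s)$ is a continuous homomorphism not vanishing at $g$, contrary to the hypothesis. So $\bar g\in\mathsf A_0$.

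On $\mathsf A_0$ define the seminorm
$$\|v\|=\inf\Bigl\{\sum_j|\lambda_j|:\ v=\sum_j\lambda_j\bar s_j,\ \lambda_j\in\mathbb Q,\ s_j\in V_0\Bigr\}.$$
Hahn–Banach gives a $\mathbb Q$-linear $\ell\le\|\cdot\|$ with $\ell(\bar g)=\|\bar g\|$. Extend it $\mathbb Q$-linearly to $\mathsf A$. The homomorphism $s\mapsto\ell(\bar s)$ is at most $1$ on $V_0$, so it is continuous. Hence $\|\bar g\|=0$.

In particular, $\bar g=\sum_j\lambda_j\bar s_j$ with $s_j\in V_0$ and $\sum_j|\lambda_j|<1$. Inverting some of the $s_j$ makes all coefficients non-negative. Assigning the remaining weight to $e$ and clearing denominators proves the claim.

Apply Proposition 2 to this tuple, the neighbourhood $V_0$, and the function $c=\mathbf 1_{G\setminus V}$. Since $V_0s_j\subseteq V$, all the suprema in (5) vanish. So at most $C\,\partial(F;S,W)$ displacements lie outside $V$, and all of them lie in $V_0K\subseteq VK$.

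Conversely, suppose that $G$ is amenable and that the conclusion holds for $g$. Given $\chi\in\operatorname{Hom}(G,\mathbb R)$ and $\varepsilon>0$, choose $V$ with $|\chi|\le\varepsilon$ on $V$. By (6),
$$|\chi(g)|\le\varepsilon+C\max_K|\chi|\cdot\frac{\partial(F;S,W)}{|F|}$$
for every $F$. Passing to the limit along a Følner net gives $|\chi(g)|\le\varepsilon$. Hence $\chi(g)=0$. ∎

### A duality lemma

**Lemma 3.** *Let $c\colon G\to\mathbb R$ be continuous. For $v\in\mathsf A$, put*
$$h(v)=\inf\Bigl\{\frac1n\sum_{j=1}^nc(s_j):\ n\ge1,\ (s_1,\dots,s_n)\text{ has barycentre }v\Bigr\}.$$
*Then $h(\bar g)\le c^\flat(g)$ for every $g\in G$.*

*Proof.* Every element of $\mathsf A$ has the form $\bar s/n$, which is the barycentre of $(s,e,\dots,e)$. So $h<+\infty$ everywhere. Concatenating repeated copies of tuples shows that
$$h(\lambda v+(1-\lambda)w)\le\lambda h(v)+(1-\lambda)h(w)\qquad(\lambda\in\mathbb Q\cap(0,1)).$$
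We may assume that $h(\bar g)>-\infty$. Then $h$ is finite everywhere, since $\bar g$ is the midpoint of $v$ and $2\bar g-v$.

Consider the directional derivative
$$\rho(v)=\inf_{\lambda\in\mathbb Q,\ \lambda>0}\frac{h(\bar g+\lambda v)-h(\bar g)}{\lambda}.$$
By convexity, the quotient is non-decreasing in $\lambda$ and is bounded below by $h(\bar g)-h(\bar g-v)$. So $\rho(v)$ is finite and equals the limit as $\lambda\downarrow0$. The function $\rho$ is homogeneous under positive rationals, and it is subadditive by convexity of $h$.

Choose a $\mathbb Q$-linear $\ell\le\rho$, and put $\chi(s)=\ell(\bar s)$. For every $s\in G$,
$$\chi(s)-\chi(g)\le\rho(\bar s-\bar g)\le h(\bar s)-h(\bar g)\le c(s)-h(\bar g).$$
Thus $\chi+b\le c$, where $b=h(\bar g)-\chi(g)$. Since $c$ is bounded near $e$, the homomorphism $\chi$ is continuous. Therefore $c^\flat(g)\ge\chi(g)+b=h(\bar g)$. ∎

### Proof of Theorem C

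If $\chi+b\le c$, then (6) gives $T_c(F,g)\ge\chi(g)+b$. Hence $T_c(F,g)\ge c^\flat(g)$ for every $F$.

For the upper bound, take any tuple $(s_1,\dots,s_n)$ with barycentre $\bar g$, and let $S,K,C$ be as in Proposition 2. Let $\varepsilon>0$. Since $K$ is finite and $c$ is continuous, there is a neighbourhood $V$ such that $|c|$ is bounded on $VK$, say by $M$, and $\sup_{Vs_j}c\le c(s_j)+\varepsilon$ for all $j$. With the corresponding $W$, (5) gives
$$T_c(F_i,g)\le\frac1n\sum_jc(s_j)+\varepsilon+CM\,\frac{\partial(F_i;S,W)}{|F_i|}.$$
The last term tends to $0$. Taking the infimum over $\varepsilon$ and over all tuples, and using Lemma 3, we obtain
$$\limsup_iT_c(F_i,g)\le h(\bar g)\le c^\flat(g).\qquad∎$$

### Proof of Corollary D

By the Birkhoff–von Neumann theorem, optimal transport between uniform measures on two sets of equal size is attained by a bijection. Right invariance gives $d(y,x)=d(yx^{-1},e)$. Hence
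$$\mathsf W_p(F,gF)^p=T_c(F,g),\qquad\text{where }c=d(\cdot,e)^p.$$

(a) Under either assumption, $\chi+b\le c$ forces $\chi=0$. So $c^\flat=\inf c=0$, and Theorem C gives $\mathsf W_p(F_i,gF_i)\to0$ for every $g$.

The bijection $gx\mapsto hx$ shows that $\mathsf W_p(gF,hF)\le d(g,h)$. Thus the functions $g\mapsto\mathsf W_p(F_i,gF_i)$ are $1$-Lipschitz, and they converge uniformly on compact sets. The triangle inequality completes the proof.

(b) Suppose that $\chi+b\le d(\cdot,e)$. Evaluating at $e$ gives $b\le0$. Evaluating at $s^{\pm m}$ gives $m|\chi(s)|+b\le m\,d(s,e)$ for all $m\geq1$, and so $|\chi|\le d(\cdot,e)$. Conversely, every such $\chi$ is admissible with $b=0$. Now apply Theorem C. ∎

## 5. Proof of Theorem E

We use the following theorem [Gl, Chapter III, Theorem 3.1]:

> Every non-amenable topological group has a minimal, strongly proximal, continuous action on a compact Hausdorff space $X$ with more than one point.

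Here *strongly proximal* means that the weak\* orbit closure of every Radon probability measure contains a point mass. By minimality it then contains every point mass. For discrete groups, sets like those in the next lemma were obtained from such actions by Kennedy, Raum and Salomon [KRS].

**Lemma 4.** *Let $G$ be non-amenable, let $r\ge1$, and let $\varepsilon>0$. There are sets $A_1,\dots,A_r\subseteq G$, a neighbourhood $V$ and a finite set $E\subseteq G$ such that:*

*(i) the sets $VA_1,\dots,VA_r$ are pairwise disjoint;*

*(ii) for every finitely supported probability measure $\beta$ on $G$ and every $j\in[r]$, some $g\in E$ satisfies $(g\beta)(A_j)>1-\varepsilon$.*

*Proof.* Take $X$ as above. It is infinite, since otherwise its uniform measure would be invariant. Choose distinct points $\xi_1,\dots,\xi_r\in X$. By continuity of the action, there are open sets $O_j\ni\xi_j$ and a neighbourhood $V$ such that the sets $VO_j$ are pairwise disjoint.

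For fixed $j$, the weak\* open sets
$$\{\nu:(g\nu)(O_j)>1-\varepsilon\}\qquad(g\in G)$$
cover the compact space of Radon probability measures on $X$, because every orbit closure contains $\delta_{\xi_j}$. Choose a finite $E$ that gives a subcover for each $j$.

Put $A_j=\{x\in G:x\xi_1\in O_j\}$. Then (i) is clear, and (ii) follows by pushing $\beta$ forward under $x\mapsto x\xi_1$. ∎

If $G$ is amenable, then $m_k(G)=1$ by Theorem A. It remains to prove the bounds in the other two cases.

**Lower bounds.** Let $\mathcal U$ be a uniform covering with at most $k$ members, which we may take to be non-empty. If $F$ meets every member of $\mathcal U$, then $\mu(F,gF,\mathcal U)\ge1$ for every $g$. There is such an $F$ with $|F|\le k$, so $m_k(G)\ge1/k$.

There is even such an $F$ with $|F|\le k-1$, unless $\mathcal U$ is a partition into $k$ parts. In that case, choose a symmetric neighbourhood $V$ witnessing uniformity. Each part $U$ satisfies $VU=U$, so it is invariant under the open subgroup generated by $V$. Thus $\mathcal U$ is the preimage of a uniform partition of $Q$.

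If $Q$ is amenable, Theorem A gives a non-empty perfect set in $Q$ for this partition and the image of $E$. Choosing one preimage of each of its points gives an $(E,\mathcal U)$-perfect set in $G$. Therefore $m_k(G)\ge1/(k-1)$ whenever $Q$ is amenable.

**Upper bounds.** Suppose that $A_1,\dots,A_r$ and $E$ satisfy (ii) of Lemma 4. Suppose also that a covering $\mathcal U$ has pairwise disjoint members $U_1,\dots,U_r$ such that $U_j$ is the only member of $\mathcal U$ meeting $A_j$.

Given $F$, choose $j$ with $|F\cap U_j|\le|F|/r$. Then choose $g\in E$ with $|gF\setminus A_j|<\varepsilon|F|$. Points of $gF\cap A_j$ can be matched only with points of $F\cap U_j$. Hence
$$\mu(F,gF,\mathcal U)\le(1/r+\varepsilon)|F|.\tag{7}$$

If $G$ is non-amenable, apply Lemma 4 with $r=k-1$, and put
$$U_j=VA_j\quad(j<k),\qquad U_k=G\setminus\bigcup_{j<k}A_j.$$
This covering is uniform. Indeed, let $W$ be a symmetric neighbourhood with $W^2\subseteq V$. If $Wx$ meets some $A_j$, then $Wx\subseteq U_j$. Otherwise $Wx\subseteq U_k$. Since $\varepsilon$ is arbitrary, (7) gives $m_k(G)\le1/(k-1)$.

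If $Q$ is non-amenable, apply Lemma 4 to $Q$ with $r=k$, and shrink $V$ to an open subgroup. The sets $U_j=VA_j$ for $j<k$, together with the complement $U_k$ of their union, form a uniform partition of $Q$. We have $A_j\subseteq U_j$ for all $j\le k$. Pull all these sets back to $G$ and lift $E$ to a finite subset of $G$. Property (ii) is preserved, so (7) gives $m_k(G)\le1/k$. ∎

## 6. Sharpness

**The exponent $p$.** Corollary D(a) fails for $p=\infty$. The infinite dihedral group $D_\infty$ is amenable and has no non-zero homomorphism to $\mathbb R$. If $g$ has infinite order, then $gF\ne F$ for every finite non-empty $F$. So $\mathsf W_\infty(F,gF)\ge1$ in a word metric.

Also, almost invariance in $\mathsf W_1$ does not imply almost invariance in $\mathsf W_p$. For $G=\mathbb Z$ with $d(x,y)=|x-y|^{1/2}$, Theorem C gives $\mathsf W_1(F_i,1+F_i)\to0$ but $\mathsf W_2(F_i,1+F_i)\to1$.

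**Combining Theorems A and C.** Deleting $o(|F_i|)$ points from the sets of a Følner net leaves a Følner net. So the same sets can be $(E,\mathcal U)$-perfect and asymptotically optimal for every continuous cost. In general, however, the two properties require different bijections.

To see this, give $D_\infty=\langle a,b\mid a^2,b^2\rangle$ its right-invariant word metric. Identify it isometrically with $\mathbb Z$, so that left multiplication by $a$ interchanges $2j$ and $2j+1$, and left multiplication by $b$ interchanges $2j-1$ and $2j$. Let $\mathcal U$ be the partition by parity.

Parity-preserving bijections $F\to aF$ and $F\to bF$ map $F_{\rm even}$ onto $F_{\rm odd}-1$ and $F_{\rm odd}+1$, respectively. Their total signed displacements on $F_{\rm even}$ differ by $2|F_{\rm odd}|=|F|$. So one of the two bijections moves points by at least $1/2$ on average, although the optimal cost tends to $0$.

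**The size of perfect sets.** For $k=2$, Theorem A gives perfect sets of size at most $(2n+1)^n$. This is optimal up to a constant factor in the exponent.

**Proposition 5.** *There are finite groups $G$, sets $E\subseteq G$ with $|E|\le n$, and coverings $\mathcal U$ with at most two members, for which every non-empty $(E,\mathcal U)$-perfect set has at least $n^{(1/2-o(1))n}$ elements.*

*Proof.* Let $\mathcal C$ be the cone of non-negative vectors $(w_A)_{A\subseteq[n]}$ for which the degree $\sum_{A\ni j}w_A$ is independent of $j$. Its integer points are the regular multi-hypergraphs on $[n]$. Alon and Vũ [AV] proved that there is one, say $w$, of degree $n^{(1/2+o(1))n}$ that has no proper non-empty regular subhypergraph.

By Carathéodory's theorem, $w$ is a positive combination of at most $2^n$ primitive integer generators of extreme rays of $\mathcal C$. By minimality of $w$, every coefficient is at most $1$. So one of these generators $u$ has
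$$M:=\|u\|_1\ge2^{-n}\|w\|_1\ge n^{(1/2-o(1))n}.$$
By extremality and primitivity, every integer point of $\mathcal C$ supported in the support of $u$ is an integer multiple of $u$.

List the edges of $u$ with multiplicity as $A_1,\dots,A_M$. The sets $T_j=\{m:j\in A_m\}$ have equal size. So there are $g_j\in G=\operatorname{Sym}(M)$ with $g_j(T_j)=T_1$. Put
$$E=\{g_1,\dots,g_n\},\qquad U=\{x\in G:x(1)\in T_1\},\qquad\mathcal U=\{U,G\setminus U\}.$$
Then $g_jx\in U$ if and only if $j\in A_{x(1)}$.

If $F$ is non-empty and perfect, then $|g_jF\cap U|=|F\cap U|$ for all $j$. So $(A_{x(1)})_{x\in F}$ is a non-empty regular multi-hypergraph supported in the support of $u$. Hence $|F|\ge M$. ∎
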